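\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Unimodular CR structures and pseudoconcave collars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In view of the failure of Trautman's conjecture, we ask what remains, for smooth data, of Bryant's realization theorem for real analytic unimodular CR structures. Curry left open the possibility that Bryant's flow always has a one-sided solution, exhibiting such a structure as the pseudoconcave boundary of a complex surface with a holomorphic volume form. We show that the surface always exists, while the solution of the flow in general does not. The surface is constructed globally for strictly pseudoconvex structures and for pseudoconvex structures of bounded type, and locally for all pseudoconvex structures. For a generic strictly pseudoconvex hypersurface in $\C^2$, on the other hand, the flow has no smooth solution towards the pseudoconcave side near any point.
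\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about the boundary values of holomorphic volume forms on complex surfaces. Such a form restricts on any real hypersurface to a closed complex $2$-form with independent real and imaginary parts, whose kernel is the CR structure of the hypersurface. Forms of this kind on an abstract $3$-manifold are called unimodular CR structures. Bryant \cite{Bryant} proved that the real analytic, strictly pseudoconvex ones all come from hypersurfaces. The same objects describe null solutions of Maxwell's equations, and in that context Trautman \cite{Trautman} conjectured that smooth ones are always locally embeddable in $\C^2$.

Curry \cite{Curry} has recently disproved this conjecture. His examples are not hypersurfaces in a complex surface, and they are not pseudoconvex boundaries either. There remains the pseudoconcave side. Bryant's geometric flow for unimodular CR structures sweeps out a complex surface with a holomorphic volume form, and the pseudoconcave side corresponds to negative times. Curry \cite[Section 1.2]{Curry} leaves open whether the flow can always be solved locally for small $t<0$, so that every smooth structure would be realized as a pseudoconcave boundary.

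There are two questions here, one about the surface and one about the flow, and they turn out to have opposite answers. The reason is that the flow fixes a gauge, in which one has to solve a heat equation backwards in time. If no gauge is fixed, one is left with a single underdetermined elliptic equation, for which pseudoconcavity is the favourable sign. Our results, stated precisely in Section \ref{sec:statements}, are:
\begin{itemize}
\item Theorem \ref{t1}: every smooth strictly pseudoconvex unimodular CR manifold, compact or not, is the pseudoconcave boundary of a complex surface with a holomorphic volume form. The same holds for pseudoconvex structures of bounded type and, locally, for all pseudoconvex structures.
\item Theorem \ref{t2}: for a generic strictly pseudoconvex hypersurface in $\C^2$, Bryant's flow has no smooth solution for negative times near any point, even if one allows abstract solutions.
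\end{itemize}
In Section \ref{sec:examples} we deduce that, in the compact strictly pseudoconvex case, the surface can be made hyperk\"ahler. We also show that the global part of Theorem \ref{t1} is false without an assumption on the type.

\medskip

We now place these results among the earlier ones. The closest concern the extension of the CR structure alone, without a volume form, to the pseudoconcave side. That problem was treated by Kiremidjian \cite{Kiremidjian} for small deformations, by Catlin \cite{Catlin94} under conditions on the eigenvalues of the Levi form, and by Cho \cite{Cho} and Catlin--Cho \cite{CatlinCho} for pseudoconvex $3$-manifolds of finite type, using subelliptic estimates and the Nash--Moser theorem. These results do not give Theorem \ref{t1}, because a closed section of the canonical bundle need not extend holomorphically to a given pseudoconcave collar (Example \ref{ex:sphere}). The relation between such sections and embeddability was studied by Jacobowitz \cite{Jacobowitz}.

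Our proof of Theorem \ref{t1} uses the contraction principle in place of Nash--Moser iteration. Its linear part is the weighted $L^2$ method of Andreotti--Vesentini \cite{AV} and H\"ormander \cite{Hormander}. The idea of solving a nonlinear underdetermined elliptic equation with weights that degenerate at the boundary is due to Corvino \cite{Corvino} (see also \cite{CD}), and formal solutions are corrected on thin collars in \cite{GS}. The induction on the type in Lemma \ref{lem:good} is in the spirit of \cite{Catlin84}. For Theorem \ref{t2} we use Bryant's computations \cite{Bryant}, Kohn's proof of the subelliptic estimate \cite{Kohn}, and the device, found in \cite{Catlin94}, of gluing two one-sided complex structures and applying the Newlander--Nirenberg theorem.

\section{Definitions, first examples, statements}
\label{sec:statements}

Unless otherwise stated, everything is of class $C^\infty$, up to the boundary when there is one. A tensor is \emph{flat} along a hypersurface if it vanishes there to infinite order. We fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

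\subsection{Unimodular CR structures}

\begin{definition}
A \textbf{unimodular CR structure} on a $3$-manifold $M$ without boundary is a closed complex $2$-form $\Phi$ whose real and imaginary parts are linearly independent at each point.
\end{definition}

The kernel of $\Phi$ is a CR structure $T^{0,1}M$, and $\Phi$ is a nowhere vanishing closed section of its canonical bundle. The underlying plane field $H$ is spanned by the kernels of $\re\Phi$ and $\im\Phi$. If $\theta$ is a real $1$-form with kernel $H$ and $T$ is a real vector field with $\theta(T)=1$, then, with $\eta=i_T\Phi$,
\begin{equation}\label{eq:levi}
\Phi=\theta\wedge\eta,\qquad d\theta\equiv i\lambda\,\eta\wedge\bar\eta \pmod\theta
\end{equation}
for a real function $\lambda$, the Levi form. We write $L=X_1+iX_2$, with $X_1,X_2$ real, for the vector field determined by $\theta(L)=\bar\eta(L)=0$, $\eta(L)=1$. For a word $I=(\nu_1,\dots,\nu_j)$, possibly empty, we put $X_I=X_{\nu_1}\cdots X_{\nu_j}$ and $|I|=j$.

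\begin{definition}
The structure $\Phi$ is \textbf{pseudoconvex} if there is a global $\theta$ for which $\lambda\geq0$. It is then \textbf{strictly pseudoconvex} if $\lambda>0$, and of \textbf{bounded type} if there is an integer $m$ such that the functions $X_I\lambda$, $|I|\le m$, have no common zero.
\end{definition}

Strictly pseudoconvex structures are of bounded type, with $m=0$. On a compact manifold, bounded type is the usual finite type condition. In \cite{Bryant,Curry} strict pseudoconvexity is part of the definition of a unimodular CR structure.

\subsection{Collars: existence (Theorem \ref{t1})}

A \textbf{unimodular surface} is a $4$-manifold $X$, possibly with boundary, with a complex $2$-form $\Up$ such that
\begin{equation}\label{eq:unimodular}
d\Up=0,\qquad \Up\wedge\Up=0,\qquad \Up\wedge\bar\Up\neq0 .
\end{equation}
By the last two conditions, $\ker\Up$ is the bundle $T^{0,1}$ of an almost complex structure $J$, and by the first this bundle is involutive. By the Newlander--Nirenberg theorem the interior of $X$ is a complex surface. It is covered by holomorphic coordinates $(w,z)$ in which $\Up=dw\wedge dz$, called unimodular coordinates. For any almost complex structure we write $d^cf=-df\circ J$.

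\begin{definition}
A \textbf{collar} of $(M,\Phi)$ is a unimodular surface $(X,\Up)$, where $X$ is an open neighborhood of $M=M\times\{0\}$ in $M\times[0,\infty)$, such that $\Up$ pulls back to $\Phi$ on $M$. It is \textbf{pseudoconcave} if $dd^cs$ is non-negative on the complex lines $H\subset TM$, where $s$ is the coordinate on $[0,\infty)$.
\end{definition}

\begin{example}\label{ex:sphere}
The exterior of the unit ball in $\C^2$ is a pseudoconcave collar of $(S^3,dw\wedge dz)$. Now let $f$ be holomorphic in the ball, smooth and nowhere zero on its closure, and not holomorphically extendible to a larger ball. Then $f\,dw\wedge dz$ restricts to another unimodular CR structure with the same kernel. It has no holomorphic extension to the exterior side, since this would extend $f$ across the sphere. Thus the complex structure of a collar cannot be chosen independently of $\Phi$.
\end{example}

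\begin{maintheorem}\label{t1}
Let $\Phi$ be a pseudoconvex unimodular CR structure on $M$.
\begin{enumerate}
\item If $\Phi$ is of bounded type, in particular if it is strictly pseudoconvex, then $(M,\Phi)$ has a pseudoconcave collar.
\item In general, every point of $M$ has a neighborhood which has a pseudoconcave collar.
\end{enumerate}
\end{maintheorem}

\subsection{The Bryant flow: non-existence (Theorem \ref{t2})}
\label{sec:flow}

Assume that $\Phi$ is strictly pseudoconvex. By \cite[Section 2.1]{Bryant} there are unique $1$-forms $\theta=\bar\theta$ and $\eta$, and unique functions $a=\bar a$ and $b$, such that
\[
\Phi=\theta\wedge\eta,\qquad d\theta=i\eta\wedge\bar\eta,\qquad d\eta=2i\,\theta\wedge(a\eta+b\bar\eta).
\]
This is the canonical coframing. We denote by $E$ the real vector field with $\theta(E)=0$ and $\eta(E)=1$. The functions $E^ka$ are invariants of $\Phi$.

Given a family $\Phi_t$ of such structures, with canonical coframings $(\theta_t,\eta_t)$, the form
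\begin{equation}\label{eq:swept}
\Up=(\theta_t+i\,dt)\wedge\eta_t
\end{equation}
satisfies the last two conditions of \eqref{eq:unimodular}. It is closed exactly when
\begin{equation}\label{eq:flow}
\partial_t\Phi_t=i\,d\eta_t .
\end{equation}
This is the \textbf{Bryant flow}, or unimodular normal flow. A \textbf{backward solution near $p\in M$} is a smooth solution of \eqref{eq:flow} on $O\times(-\varepsilon,0]$ with $\Phi_0=\Phi|_O$, where $O$ is a neighborhood of $p$. With $s=-t$, it gives a pseudoconcave collar of $O$.

\begin{remark}[Hypersurfaces in $\C^2$]\label{rk:graphs}
We will use the following facts from \cite[Sections 1 and 2.1]{Bryant}. Consider a strictly pseudoconvex graph $\im w=F(z,u)$, $u=\re w$, with the structure induced by $dw\wedge dz$.
\begin{enumerate}
\item The coefficients of the canonical coframing are smooth functions of the $3$-jet of $F$.
\item Around any point there are unimodular coordinates in which $F-\frac12z\bar z$ vanishes to order four at the origin.
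\item One has $a=0$ for $F=\frac12z\bar z$, and $a>0$ for round spheres.
\item Suppose that \eqref{eq:swept} is identified with $dw\wedge dz$, the level sets of $t$ being the graphs of $F(\cdot,t)$. Then
\begin{equation}\label{eq:graphflow}
F_t=(2\Lambda)^{1/3},\qquad \Lambda=\operatorname{Hess}F(Z,\bar Z),\qquad Z=(1-iF_u)\partial_z+iF_z\partial_u .
\end{equation}
Here $\operatorname{Hess}$ is the Euclidean Hessian in $(z,u)\in\R^3$, the function $\Lambda$ is nowhere zero, and the real and imaginary parts of $Z$ span the contact distribution.
\end{enumerate}
\end{remark}

\begin{maintheorem}\label{t2}
There is a sequence of numbers $(c_k)$ with the following property. If the structure induced on a strictly pseudoconvex hypersurface in $\C^2$ admits a backward solution of the Bryant flow near $p$, then
\[
|(E^ka)(p)|\le c_k\qquad\text{for all sufficiently large }k .
\]
Moreover, for any compact $3$-manifold $M$, the embeddings which admit no backward solution near any point form a residual set, for the $C^\infty$ topology, among the strictly pseudoconvex embeddings $M\to\C^2$.
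\end{maintheorem}

In particular there are counterexamples arbitrarily close to the round sphere.

\section{Examples and applications}
\label{sec:examples}

\subsection{Non-embeddable structures}

Curry \cite{Curry} constructs a strictly pseudoconvex unimodular CR structure on $S^3$ which is not CR embeddable in any neighborhood of a certain point $p$. An integrable almost complex structure has holomorphic coordinates, smooth up to the boundary, near every strictly pseudoconvex boundary point \cite{Catlin88,HJ}. Hence no neighborhood of $p$ has a collar on the pseudoconvex side. By Theorem \ref{t1}, the whole sphere has a collar on the pseudoconcave side. This also shows that the side in Theorem \ref{t1} cannot be reversed.

\subsection{Hyperk\"ahler collars}

A hyperk\"ahler structure on a $4$-manifold is a triple of symplectic forms with $\omega_j\wedge\omega_k=\delta_{jk}\,\omega_1^2$. Its restriction to a hypersurface is a triple of closed $2$-forms, and smooth triples cannot be prescribed freely \cite{Bryant10,FLS}. Theorem \ref{t1} allows one to prescribe two of the three forms.

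\begin{corol}
Let $\gamma_2,\gamma_3$ be nowhere vanishing closed real $2$-forms on a compact $3$-manifold $M$, whose kernels span a contact distribution. Then there is a hyperk\"ahler structure on some $M\times[0,\varepsilon)$ such that $\omega_2,\omega_3$ pull back to $\gamma_2,\gamma_3$ on the boundary.
\end{corol}

\begin{proof}
The structure $\Phi=\gamma_2+i\gamma_3$ is strictly pseudoconvex. Let $(X,\Up)$ be a pseudoconcave collar and put $\omega_2+i\omega_3=\Up$. It suffices to find, near $M$, a function $u$ with $(dd^cu)^2=\frac12\Up\wedge\bar\Up$, and to take $\omega_1=dd^cu$.

For $u_0=s+hs^2$ with $h\in C^\infty(M)$ we have, along $M$,
\[
(dd^cu_0)^2=(dd^cs)^2+4h\,ds\wedge d^cs\wedge dd^cs ,
\]
and the form multiplying $h$ is nowhere zero. So $h$ can be chosen such that $(dd^cu_0)^2=\frac12(1+k)\Up\wedge\bar\Up$ with $k|_M=0$. Along $M$ the form $dd^cu_0$ is positive on $H$ and has positive square, so it is K\"ahler on some $M\times[0,\varepsilon']$.

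On this compact manifold consider $v\mapsto(dd^c(u_0+v))^2$, for $v\in C^{2,1/2}$ vanishing on both boundary components. Its derivative at $0$ is the Dirichlet Laplacian times a volume form, hence an isomorphism onto the $C^{1/2}$ top forms. As $\tau\to0$, the function $\chi_0(s/\tau)k$ tends to $0$ in $C^{1/2}$. For small $\tau$, the inverse function theorem therefore gives a small $v$ with
\[
(dd^c(u_0+v))^2=\tfrac12\big(1+k-\chi_0(s/\tau)k\big)\,\Up\wedge\bar\Up .
\]
By Schauder theory \cite{GT}, $v$ is smooth up to the boundary. Take $u=u_0+v$ and $\varepsilon=\tau/2$.
\end{proof}

In particular, Curry's non-embeddable spheres bound hyperk\"ahler collars.

\subsection{A Levi-flat torus without collars}

The local collars of Theorem \ref{t1} cannot always be replaced by a global one. Let $M=(\R/\mathbb Z)^3$, with coordinates $(\sigma,y_1,y_2)$, and let
\[
\Phi=d\sigma\wedge\big(dy_1+\tau(\sigma)\,dy_2\big),\qquad \im\tau>0 .
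\]
This structure is pseudoconvex, with $\lambda=0$.

\begin{prop}
If $\tau$ is constant on some open interval, but not constant, then $(M,\Phi)$ has no collar.
\end{prop}

\begin{proof}
Suppose that $(X,\Up)$ is a collar. Near $M$ we can write $\Up=\Phi+d\beta$. Extending $\beta$ smoothly, we extend $\Up$ as a closed form to $M\times(-\varepsilon,\varepsilon)$. Let $\sigma_0$ be an endpoint of a maximal interval, of positive length, on which $\tau$ is constant. Let $S$ be the elliptic curve $\{\sigma=\sigma_0,\ s=0\}$.

We deform $S$ as in \cite{McLean}. To a $C^{3,1/2}$ graph over $S$ associate the pull-back of $\Up$, which is a complex $2$-form of class $C^{2,1/2}$ with integral zero. The derivative of this map at $S$ is $\nu\mapsto d(i_\nu\Up|_S)$. Since $\nu\mapsto i_\nu\Up|_S$ identifies normal vector fields with $(1,0)$-forms on $S$, this derivative is onto, and its kernel consists of the holomorphic $1$-forms. Hence the nearby tori on which $\Up$ vanishes are parametrized by a real surface $B$. Non-zero holomorphic $1$-forms on $S$ have no zeros, so these tori fiber a neighborhood of $S$. The tori $\{\sigma=\text{const},\ s=0\}$ form a curve $\Gamma\subset B$, and those contained in $X$ form a half $B^+$ of $B$, bounded by $\Gamma$.

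Integrating $\Up$ over the $y_1$- and $y_2$-circles of the fibers gives closed complex $1$-forms $dA_1,dA_2$ on $B$. Their values on a tangent vector $\nu$ are the periods of the closed form $i_\nu\Up$ on the fiber. In particular $A_1$ is a complex-valued coordinate on $B$ near $S$, and along $\Gamma$ we have $dA_1=d\sigma$, $dA_2=\tau\,d\sigma$.

On each fiber, $i_{\nu'}i_\nu(\Up\wedge\Up)=-2\,i_\nu\Up\wedge i_{\nu'}\Up$. Integrating this identity and using $\Up\wedge\Up=0$ on $X$, we get $dA_1\wedge dA_2=0$ on $B^+$. So $dA_2/dA_1$ is a holomorphic function of $A_1$ on a half-disc, with continuous boundary values $\tau$ on the diameter. It is constant on half of the diameter, hence constant by Schwarz reflection. This contradicts the choice of $\sigma_0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{The idea of the proof}

The equations \eqref{eq:unimodular} are easy to solve to infinite order along $M$. This gives a closed form $\Up_0$ whose square is flat, and an almost complex structure $J$. We correct $\Up_0$ by an exact form built from a flat vector field $V$ of type $(0,1)$. Closedness and the boundary condition are then automatic, and the remaining equation has the shape
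\[
\dv V=(\text{flat terms})+(\text{terms quadratic in }V).
\]
Solving $\dv V=g$ with $V$ decaying like $e^{-\phi}$ at the boundary is dual to an estimate for $\bar\partial$ on functions, with weight $e^{-\phi}$. On the pseudoconcave side this estimate holds for weights that decay faster than every power of the distance to $M$. Passing from $L^2$ to H\"older norms then costs a fixed power of that distance, while the quadratic terms gain a factor $e^{-\phi}$. The gain beats the loss, and the contraction principle applies.

Throughout this section $\Phi$ is pseudoconvex, and $\theta,T,\eta$ are as in \eqref{eq:levi}, with $\lambda\geq0$. Functions and forms on $M$ are pulled back to $M\times[0,\infty)$ without change of notation. ``Flat'' means flat along $M$, and ``near $M$'' means on some neighborhood of $M$.

\subsection{From unimodular structures to a divergence equation}

By Borel's theorem there is a smooth family $\alpha_s$ of complex $1$-forms on $M$ whose Taylor series at $s=0$ is
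\[
\sum_{k\geq1}\frac{(-is)^k}{k!}\,\Lie_T^{k-1}i_T\Phi .
\]
Let $\Phi_s=\Phi+d_M\alpha_s$, and define two forms on $M\times[0,\infty)$ by
\[
\Up_0=\Phi+d\alpha=\Phi_s+ds\wedge\partial_s\alpha_s,\qquad
\Theta=\Phi_s-i\,ds\wedge i_T\Phi_s .
\]
The form $\Up_0$ is closed. Since $\Phi$ is closed, $\Phi_s$ has Taylor series $e^{-is\Lie_T}\Phi$. So $\partial_s\alpha_s+i\,i_T\Phi_s$ is flat, and therefore $\Up_0-\Theta$ is flat. Moreover $\Phi_s\wedge\Phi_s=0$ for reasons of dimension, whence
\[
\Theta\wedge\Theta=-i\,ds\wedge i_T(\Phi_s\wedge\Phi_s)=0 .
\]
It follows that $\Up_0\wedge\Up_0$ and $d\Theta$ are flat.

Along $M$ we have $\Theta=(\theta-i\,ds)\wedge\eta$. Hence, near $M$,
\[
\mu=\Theta\wedge\bar\Theta
\]
is a real volume form, and $\ker\Theta$ is the bundle $T^{0,1}$ of an almost complex structure $J$. Along $M$ the form $ds+i\theta$ has type $(1,0)$, so that
\begin{equation}\label{eq:dcs}
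d^cs=\theta\quad\text{along }M .
\end{equation}
From now on, types and $d^c$ refer to $J$, while divergences and integrals refer to $\mu$.

\begin{prop}\label{prop:reduction}
For a vector field $V$ of type $(0,1)$ put $\Up_V=\Up_0+d(i_V\bar\Theta)$. The equation $\Up_V\wedge\Up_V=0$ is equivalent to
\begin{equation}\label{eq:div}
\dv V=\N(V),\qquad \N(V)=g_0+\ell(j^1V)+q(j^1V,j^1V),
\end{equation}
where $g_0$ is a flat function, $\ell$ is a linear form on $1$-jets with flat coefficients, and $q$ is a bilinear form with smooth coefficients. If $V$ is a flat solution near $M$, then $\Up_V$ defines a pseudoconcave collar of $(M,\Phi)$.
\end{prop}

\begin{proof}
Let $\beta=i_V\bar\Theta$. As $i_V\Theta=0$, we have $\Theta\wedge\beta=i_V\mu$, and so $\Theta\wedge d\beta=(\dv V)\mu-d\Theta\wedge\beta$. Therefore
\[
\Up_V\wedge\Up_V=2(\dv V)\mu+\Up_0\wedge\Up_0+2\big((\Up_0-\Theta)\wedge d\beta-d\Theta\wedge\beta\big)+d\beta\wedge d\beta ,
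\]
which gives \eqref{eq:div}. The form $\Up_V$ is always closed. If $V$ is flat, then $\Up_V-\Theta$ is flat. So $\Up_V$ pulls back to $\Phi$, and $\Up_V\wedge\bar\Up_V\neq0$ near $M$. Its complex structure agrees with $J$ along $M$, and pseudoconcavity follows from \eqref{eq:dcs} and $\lambda\geq0$.
\end{proof}

\subsection{Choosing the defining function}

We consider defining functions $r=se^\psi$ with $\psi\in C^\infty(M)$ real. Near $M$ there is a unique vector field $L_r$ of type $(1,0)$ with $L_r(r)=0$ and $\eta(L_r)=1$. It equals $L$ along $M$. The Levi form of the level sets of $r$ is the real function
\[
\lambda_r=-i\,dd^cr(L_r,\bar L_r),
\]
and by \eqref{eq:dcs} it equals $e^\psi\lambda$ on $M$. We say that $r$ is \textbf{good} at $p\in M$ if $\lambda(p)>0$ or $(\partial_s\lambda_r)(p)>0$. This is an open condition on $p$. Since $\lambda\geq0$, it implies that
\begin{equation}\label{eq:good}
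\lambda_r\geq c\,r\quad\text{on a neighborhood of $p$, for some }c>0 .
\end{equation}
In the strictly pseudoconvex case $r=s$ is good everywhere, and the next lemma is not needed.

\begin{lemma}\label{lem:good}
For every $p\in M$ there is a defining function which is good at $p$. If $\Phi$ is of bounded type, there is one which is good at all points of $M$.
\end{lemma}

\begin{proof}
Let $r=se^\psi$ and $\tilde r=re^h$, where $h\in C^\infty(M)$ vanishes at $p$ together with its differential. On the ray $\{p\}\times[0,\varepsilon)$ we have $d\tilde r=dr$, hence $L_{\tilde r}=L_r$, and also $dd^c\tilde r=dd^cr+r\,dd^ch$. At the critical point $p$,
\[
-i\,dd^ch(L,\bar L)=(L\bar L+\bar LL)h=2\Delta_Hh,\qquad \Delta_H=X_1^2+X_2^2 .
\]
Consequently
\begin{equation}\label{eq:change}
(\partial_s\lambda_{\tilde r})(p)=(\partial_s\lambda_r)(p)+2e^{\psi(p)}(\Delta_Hh)(p).
\end{equation}
Choosing $h$ with $\Delta_Hh(p)$ large proves the first assertion.

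For the second, let $Z_j$ be the common zero set of the functions $X_I\lambda$ with $|I|\le j$. These closed sets decrease, and $Z_m=\emptyset$. Every defining function is good outside $Z_0$. So it suffices to show that if $r$ is good on $Z_{j+1}$, then some $\tilde r$ is good on $Z_j$.

The function $h_j=\sum_{|I|\le j}(X_I\lambda)^2$ vanishes on $Z_j$ together with its differential, and there
\[
\Delta_Hh_j=2\sum_{\nu=1,2}\ \sum_{|I|\le j}(X_\nu X_I\lambda)^2 .
\]
This is non-negative on $Z_j$ and positive on $Z_j\setminus Z_{j+1}$. The points of $Z_j$ where $r$ is not good form a closed subset of $M$ disjoint from $Z_{j+1}$. Using a partition of unity, choose a smooth function $A\geq0$ such that $\partial_s\lambda_r+2e^\psi A\,\Delta_Hh_j>0$ on that subset. On $Z_j$ we have $\Delta_H(Ah_j)=A\,\Delta_Hh_j$, so by \eqref{eq:change} the function $\tilde r=re^{Ah_j}$ is good on $Z_j$.
\end{proof}

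\subsection{The weighted estimate}

From now on we assume that $r$ is good at all points of $M$, and we use $(x,r)\in M\times[0,\infty)$ as coordinates. We write $L$ for $L_r$. Near $M$, choose a real vector field $R$ with $dr(R)=1$ and $d^cr(R)=0$, and put $N=R-iJR$. Then $L,N$ is a frame of $T^{1,0}$ with $Lr=0$ and $Nr=1$. The field $JR$ is tangent to the level sets of $r$, and $d^cr(JR)=1$. By the definition of $\lambda_r$,
\begin{equation}\label{eq:bracket}
[L,\bar L]\equiv-i\lambda_r\,JR\pmod{L,\bar L}.
\end{equation}
We give $M\times[0,\infty)$ the product of a complete metric on $M$ with $dr^2$. Jets of vector fields are measured by their components in the frame $L,\bar L,N,\bar N$.

The weight has to decay faster than every power of $r$, but more slowly than the flat terms of \eqref{eq:div}.

\begin{lemma}\label{lem:weight}
There is a smooth function $\phi:(0,\infty)\to[0,\infty)$ such that:
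\begin{enumerate}
\item[(i)] $n(r):=-r\phi'(r)$ tends to $+\infty$ as $r\to0$; in particular $e^{-\phi}=O(r^k)$ for all $k$;
\item[(ii)] $|\phi^{(k)}(r)|\le C_k\,r^{-k-1}$ for all $k\geq1$;
\item[(iii)] near $M$, the $1$-jets of $g_0$ and of the coefficients of $\ell$ are bounded by $e^{-2\phi(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_1\subset M_2\subset\cdots$ be compact sets whose interiors cover $M$. By flatness, we can choose $0<\varepsilon_1\le\frac12$ and $0<\varepsilon_{j+1}\le\varepsilon_j/2$ such that the $1$-jets in (iii) are defined and bounded by $r^{2j}$ on $M_j\times(0,\varepsilon_j]$. Put
\[
n(r)=\sum_{j\geq1}\chi_0(r/\varepsilon_j),\qquad \phi(r)=\int_r^\infty n(\rho)\,\frac{d\rho}\rho .
\]
Then (i) is clear. We have $n(r)\le1/r$, and $|n^{(k)}(r)|\le C_kr^{-k}$ for $k\geq1$, because at each point at most one summand has non-zero derivatives. As $n=0$ for $r\geq\frac12$, this gives (ii). For $r\geq\varepsilon_{j+1}$ we have $n(r)\le j$. So $e^{-\phi(r)}\geq r^j$ on $[\varepsilon_{j+1},\varepsilon_j]$, and (iii) holds on each $M_j\times(0,\varepsilon_j]$.
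\end{proof}

We regard $\phi=\phi(r)$ as a function on $M\times(0,\infty)$. The following estimate is the point where the choice of side matters.

\begin{prop}\label{prop:carleman}
There is an open neighborhood $U$ of $M$ such that, for all $u\in C_c^\infty(U\setminus M)$,
\begin{equation}\label{eq:carleman}
\int|u|^2e^{-2\phi}\le\int\big(|\bar Lu|^2+|\bar Nu|^2\big)e^{-2\phi}.
\end{equation}
\end{prop}

\begin{proof}
Put $v=e^{-\phi}u$ and $G=e^{-\phi}\bar Nu$. Then $\bar Lv=e^{-\phi}\bar Lu$, and
\begin{equation}\label{eq:normal}
i(JR)v=G-Rv+\frac nr\,v .
\end{equation}
In this proof $O(\cdot)$ stands for a bound by a continuous function, defined up to $M$ and independent of $v$, times the indicated quantity. Integrating by parts and using \eqref{eq:bracket}, we get
\[
\int|\bar Lv|^2-\int|Lv|^2=\re\int\lambda_r\,\big(i(JR)v\big)\,\bar v+\int O\big(|v|(|Lv|+|\bar Lv|)\big).
\]
By \eqref{eq:normal}, the first term on the right equals
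\[
\int\frac{n\lambda_r}r|v|^2+\re\int\lambda_rG\bar v+\frac12\int\dv(\lambda_rR)\,|v|^2 .
\]
We apply Young's inequality pointwise to the mixed terms, and absorb the resulting $|Lv|^2$. This gives a function $\gamma$, continuous up to $M$ and independent of $v$, such that
\[
\int\Big(\frac{n\lambda_r}r-\gamma\Big)|v|^2\le2\int\big(|\bar Lv|^2+|G|^2\big).
\]
By \eqref{eq:good} and Lemma \ref{lem:weight}(i), the function $n\lambda_r/r$ tends to $+\infty$ at every point of $M$. Let $U$ be an open neighborhood of $M$ such that $n\lambda_r/r-\gamma\geq2$ on $U\setminus M$.
\end{proof}

\subsection{Solving the linear equation}

We look for $V$ in the form
\[
\D f=(Lf)\,\bar L+(Nf+2\phi'f)\,\bar N ,
\]
where $f$ is a complex function. The operator $P=\dv\circ\,\D$ is elliptic, with the same real principal symbol as $\bar LL+\bar NN$.

Let $\delta:M\to(0,1]$ be a smooth function with $|d\delta|\le1$, such that the region
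\[
\Sigma=\{(x,r):0<r\le\delta(x)\}
\]
is contained in $U$ and has volume at most $1$. There are such functions below any given positive continuous function: take a combination of a partition of unity with small enough positive coefficients. Let $\mathcal B$ be the Banach space of functions $g$ on $M\times(0,\infty)$ which vanish outside $\Sigma$ and for which
\[
\|g\|_{\mathcal B}=\|e^{3\phi/2}g\|_{C^{1/2}}<\infty .
\]
Here the $C^{1/2}$ norm is the sum of the supremum and of the H\"older seminorm. Note that $\|e^\phi g\|_{L^2}\le\|g\|_{\mathcal B}$.

For $p=(x,r)$ near $M$, with $r>0$, let $B_p$ be the ball of radius $r^2$ around $p$. In estimates on $B_p$, the factors $r$ and $e^{-\phi}$ on the right-hand side are evaluated at $p$, and $C$ denotes a locally bounded function of $x$. Until $\delta$ is chosen, in the proof of Proposition \ref{prop:nonlinear}, \emph{neither $C$ nor the neighborhood on which an estimate holds depends on $\delta$}.

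We will rescale as follows. Let $\iota_p(y)=\exp_p(r^2y)$ for $|y|<2$, and put
\[
\hat f=r^{-4}f\circ\iota_p .
\]
By Lemma \ref{lem:weight}(ii), the functions $\phi\circ\iota_p-\phi(p)$, $r^2\phi'\circ\iota_p$ and $r^4\phi''\circ\iota_p$ are bounded in every $C^k$. It follows that
\begin{equation}\label{eq:rescale}
(Pf)\circ\iota_p=\hat P\hat f,\qquad (j^1\D f)\circ\iota_p=\hat Q(j^2\hat f),
\end{equation}
where $\hat P$ is a uniformly elliptic operator and $\hat Q$ is linear, and where both have coefficients bounded in every $C^k$. All these bounds are independent of $r$ and locally uniform in $x$.

\begin{prop}\label{prop:linear}
There is a linear map $g\mapsto f_g$ from $\mathcal B$ to $C^{2,1/2}_{\mathrm{loc}}(U\setminus M)$ such that $\dv\D f_g=g$ and, for $p$ near $M$,
\begin{align}
\|\hat f_g\|_{C^{2,1/2}(|y|<1)}&\le C\,r^{-8}e^{-\phi}\|g\|_{\mathcal B},\label{eq:schauder}\\
\|j^1\D f_g\|_{C^{1/2}(B_p)}&\le C\,r^{-9}e^{-\phi}\|g\|_{\mathcal B}.\label{eq:jet}
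\end{align}
\end{prop}

\begin{proof}
Let $\mathcal H$ be the completion of $C_c^\infty(U\setminus M)$ in the norm whose square is the right-hand side of \eqref{eq:carleman}. By Proposition \ref{prop:carleman}, it is a space of functions with $\|e^{-\phi}u\|_{L^2}\le\|u\|_{\mathcal H}$. The functional $u\mapsto-\int gu$ therefore has norm at most $\|e^\phi g\|_{L^2}$. By the Riesz theorem there is a unique $h\in\mathcal H$ with
\[
\int\big(\bar Lu\cdot L\bar h+\bar Nu\cdot N\bar h\big)e^{-2\phi}=-\int gu\qquad\text{for all }u\in\mathcal H ,
\]
and $\|h\|_{\mathcal H}\le\|g\|_{\mathcal B}$. Put $f_g=e^{-2\phi}\bar h$, which depends linearly on $g$. The identity above reads $\int(\D f_g)(u)=-\int gu$, that is, $Pf_g=g$ in the sense of distributions. Moreover $\|e^\phi f_g\|_{L^2}\le\|g\|_{\mathcal B}$.

By elliptic regularity $f_g\in C^{2,1/2}_{\mathrm{loc}}$. The Jacobian of $\iota_p$ is comparable to $r^8$, so
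\[
\|\hat f_g\|_{L^2(|y|<2)}\le Cr^{-8}e^{-\phi}\|g\|_{\mathcal B},\qquad
\|g\circ\iota_p\|_{C^{1/2}(|y|<2)}\le Ce^{-3\phi/2}\|g\|_{\mathcal B}.
\]
The interior Schauder estimate \cite{DN} for $\hat P\hat f_g=g\circ\iota_p$ gives \eqref{eq:schauder}. Then \eqref{eq:jet} follows from \eqref{eq:rescale}, since undoing the rescaling multiplies the H\"older seminorm by at most $Cr^{-1}$.
\end{proof}

\subsection{Passing to the nonlinear equation}

\begin{prop}\label{prop:nonlinear}
If there is a defining function which is good at all points of $M$, then \eqref{eq:div} has a smooth flat solution near $M$.
\end{prop}

\begin{proof}
Let $\chi(x,r)=\chi_0(r/\delta(x))$. Since $|d\delta|\le1$, we have $|d\chi|\le C/r$ with $C$ independent of $\delta$. For $g\in\mathcal B$ put
\[
\mathcal T(g)=\chi\,\N(\D f_g).
\]
We show that, for suitable $\delta$, this is a contraction of the closed unit ball of $\mathcal B$.

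For $p$ near $M$, the function $\chi e^{3\phi/2}$ has norm at most $Cr^{-1}e^{3\phi/2}$ in $C^{1/2}(B_p)$. By Lemma \ref{lem:weight}(iii), $g_0$ and the coefficients of $\ell$ have norm at most $Ce^{-2\phi}$ there. Together with \eqref{eq:jet}, this gives, for $g,g'$ in the unit ball,
\begin{align*}
\|e^{3\phi/2}\mathcal T(0)\|_{C^{1/2}(B_p)}&\le Cr^{-1}e^{-\phi/2},\\
\|e^{3\phi/2}(\mathcal T(g)-\mathcal T(g'))\|_{C^{1/2}(B_p)}&\le C\big(r^{-10}e^{-3\phi/2}+r^{-19}e^{-\phi/2}\big)\|g-g'\|_{\mathcal B}.
\end{align*}
The two terms in the second line come from $\ell$ and from $q$. By Lemma \ref{lem:weight}(i), there is a neighborhood of $M$, independent of $\delta$, on which these estimates hold and their right-hand sides are at most $r/6$ and $(r/6)\|g-g'\|_{\mathcal B}$. We now choose $\delta$ so that $\Sigma$ lies in this neighborhood.

To pass to global norms, let $k$ be a function which vanishes outside $\Sigma$ and satisfies $\|k\|_{C^{1/2}(B_p)}\le\epsilon\,r(p)$ for all $p\in\Sigma$. We claim that $\|k\|_{C^{1/2}}\le3\epsilon$. Clearly $|k|\le\epsilon$. Take two points at distance $d$. If one of them, $p$, lies in $\Sigma$ and the other lies in $B_p$, then the values of $k$ differ by at most $\epsilon d^{1/2}$. Otherwise each of the two points either lies outside $\Sigma$ or has $r^2\le d$, so that $|k|\le\epsilon d^{1/2}$ at both. This proves the claim.

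Hence $\|\mathcal T(0)\|_{\mathcal B}\le\frac12$, and $\mathcal T$ is $\frac12$-Lipschitz on the unit ball. Let $g$ be its fixed point and $f=f_g$. Then $V=\D f$ solves \eqref{eq:div} on $\{0<r<\delta/2\}$.

It remains to prove that $V$ is smooth and flat. Let $x$ vary in a compact set and let $r$ be small. By \eqref{eq:rescale}, on $\{|y|<1\}$ we have
\[
\hat P\hat f=\hat g_0+\hat\ell(j^2\hat f)+\hat q(j^2\hat f,j^2\hat f),
\]
where all coefficients are bounded in every $C^k$, uniformly in $p$. The $C^{1/2}$ norm of $\hat\ell$ is $O(r^j)$ for all $j$, and by \eqref{eq:schauder} so is the $C^{2,1/2}$ norm of $\hat f$. The difference quotients of $\hat f$ thus satisfy linear equations whose right-hand sides are bounded in $C^{1/2}$, and whose operators are $C^{1/2}$-small perturbations of $\hat P$. The interior Schauder estimates bound $\hat f$ in $C^{3,1/2}$ on a smaller ball. Differentiating the equation repeatedly, we find in the same way that $\hat f$ is smooth and bounded in every $C^k$ on $\{|y|<\frac12\}$, uniformly in $p$.

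Interpolating these bounds with \eqref{eq:schauder}, we see that every derivative of $\hat f$ at $y=0$ is $O(r^j)$ for all $j$. The same then holds for every derivative of $f$ at $p$ and, by Lemma \ref{lem:weight}(ii), for every derivative of $V$. So $V$, extended by zero on $M$, is smooth near $M$ and flat.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t1}]
If $\Phi$ is of bounded type, Lemma \ref{lem:good} provides a defining function which is good everywhere. In general it provides one which is good at a given point, and we replace $M$ by the open set on which it is good. In both cases Proposition \ref{prop:nonlinear} gives a flat solution of \eqref{eq:div}, and Proposition \ref{prop:reduction} turns it into a pseudoconcave collar.
\end{proof}

\section{Proof of Theorem \ref{t2}}

A backward solution is a family of abstract structures, and we first show that it comes from hypersurfaces moving in $\C^2$. The embedding obtained at $t=0$ need not be the given one. This is why the obstruction is expressed through invariants of $\Phi$.

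\begin{lemma}\label{lem:glue}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface, and let $\Phi_t$ be a backward solution near $p$. Then there is a smooth solution $F$ of \eqref{eq:graphflow} with $\Lambda>0$, defined near the origin of $\R^3\times(-\infty,0]$, such that the germ of $(M,\Phi)$ at $p$ is isomorphic to the germ of the graph of $F(\cdot,0)$ at the origin.
\end{lemma}

\begin{proof}
Equip $X=O\times(-\varepsilon,0]$ with the form $\Up$ of \eqref{eq:swept}. In this proof ``flat'' means flat along $O=O\times\{0\}$. The bundle $T^{0,1}X$ is spanned by a field $\bar L$ tangent to the level sets of $t$ and by $\bar N=\partial_t-iT_t$, where $T_t$ is the Reeb field of $\theta_t$.

Any CR function on $O$ has an extension $f$ to $X$ with $\bar Nf$ flat: solve for the Taylor coefficients in $t$ and apply Borel's theorem. Since $T^{0,1}X$ is involutive, $\bar N(\bar Lf)$ is a smooth multiple of $\bar Lf$ up to a flat term. As $\bar Lf=0$ on $O$, induction on the order of vanishing shows that $\bar Lf$ is flat. Thus $\bar\partial f$ is flat.

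Extend $w|_O$ and $z|_O$ in this way to a map $\Psi:X\to\C^2$. Along $O$ its differential is complex linear and is the identity on $TO$. So $\Psi$ maps a neighborhood of $p$ diffeomorphically onto one closed side of $M$ near $p$. We have $\Psi^*(dw\wedge dz)=h\Up+(\text{flat})$ with $h=1$ on $O$. Applying $d$ shows that $dh\wedge\Up$ is flat. Hence $\bar Nh$ is flat, and so is $h-1$.

Therefore the form which equals $\Psi_*\Up$ on that side of $M$, and $dw\wedge dz$ on the other, is smooth on a full neighborhood of $p$. It satisfies \eqref{eq:unimodular}, so it admits unimodular coordinates centered at $p$. After a linear unimodular change, the level sets of $t$ are graphs in these coordinates, and they satisfy \eqref{eq:graphflow} by Remark \ref{rk:graphs}. Changing the signs of both coordinates if necessary, we have $\Lambda>0$.
\end{proof}

Next we show that, for solutions of \eqref{eq:graphflow}, finitely many derivatives control all the others, up to the final time. Write $Z=Y_1+iY_2$, with $Y_\nu=\sum_jY_\nu^j\partial_j$ real vector fields on $\R^3$. The coefficients $Y_\nu^j$ are affine functions of $\nabla F$, and
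\begin{equation}\label{eq:squares}
\Lambda=\sum_{\nu,j,k}Y_\nu^jY_\nu^k\,\partial_j\partial_kF .
\end{equation}
Let $B_\rho\subset\R^3$ be the ball of radius $\rho$ around the origin, and let $Q_\rho=B_\rho\times[-\rho,0]$. We fix a large absolute integer $m_0\geq10$. For an integer $K\geq1$, let $\mathcal S_K$ be the set of smooth solutions $F$ of \eqref{eq:graphflow} on $Q_{1/K}$ which satisfy
\[
|\partial^\alpha F|\le K\quad(|\alpha|\le m_0),\qquad \Lambda\geq1/K,\qquad |\det(Y_1,Y_2,[Y_1,Y_2])|\geq1/K .
\]
Here and below, $\partial^\alpha$ denotes spatial derivatives. Since $Y_1,Y_2$ span a contact distribution, the solution of Lemma \ref{lem:glue} belongs to some $\mathcal S_K$.

\begin{lemma}\label{lem:kohn}
If $m_0$ is large enough, then for all $F\in\mathcal S_K$, $\rho<1/K$ and $f\in C_c^\infty(B_\rho)$ we have, at each time,
\[
\|f\|_{H^{1/2}}\le C\big(\|Y_1f\|_{L^2}+\|Y_2f\|_{L^2}+\|f\|_{L^2}\big),
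\]
where $C$ depends only on $K$ and $\rho$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{Kohn} in order to follow the constant. Multiply $Y_1,Y_2$ by a fixed cut-off function supported in $B_{1/K}$ and equal to $1$ on $B_\rho$. The operator $A=(1-\Delta)^{-1/2}[Y_1,Y_2]$ and the commutators $[Y_\nu^*,A]$ have order zero. Their norms on $L^2$ are controlled by a fixed finite number of derivatives of the coefficients, and we take $m_0$ larger than that number. Then
\[
\|[Y_1,Y_2]f\|_{H^{-1/2}}^2=\langle Y_2f,Y_1^*Af\rangle-\langle Y_1f,Y_2^*Af\rangle
\]
is bounded by a constant times $(\|Y_1f\|_{L^2}+\|Y_2f\|_{L^2}+\|f\|_{L^2})^2$. On $B_\rho$, each $\partial_j$ is a combination of $Y_1$, $Y_2$, $[Y_1,Y_2]$ with coefficients bounded in $C^1$. It remains to use $\|f\|_{H^{1/2}}^2=\|f\|_{H^{-1/2}}^2+\sum_j\|\partial_jf\|_{H^{-1/2}}^2$.
\end{proof}

\begin{prop}\label{prop:apriori}
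For all $m$, $K$ and $\rho<1/K$ there is a constant $C(m,K,\rho)$ such that every $F\in\mathcal S_K$ satisfies
\[
\sup_{-\rho\le t\le0}\|F(\cdot,t)\|_{H^m(B_\rho)}\le C(m,K,\rho).
\]
\end{prop}

\begin{proof}
This is clear for $m\le m_0$. Let $m>m_0$, assume the statement for $m-1$, and fix $\rho<\rho_1<1/K$. In what follows, constants depend only on $m,K,\rho,\rho_1$. By Sobolev's inequality, the derivatives of $F$ of order at most $m-3$ are bounded on $Q_{\rho_1}$. Let $W=(W_\alpha)_{|\alpha|=m}$ with $W_\alpha=\partial^\alpha F$, and write $YW=(Y_1W,Y_2W)$.

We apply $\partial^\alpha$ to \eqref{eq:graphflow}. The right-hand side becomes a sum of terms, each a bounded coefficient times a product of derivatives of $F$. In each product, all factors but at most one have order at most $m/2+2\le m-3$, and these factors are bounded. So the terms of order at most $m-1$ are bounded in $L^2(B_{\rho_1})$ at each time, and those of order $m$ are $O(|W|)$.

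Derivatives of order greater than $m$ come only from $\partial^\alpha\Lambda$ and from $\partial^\beta\Lambda$ with $|\beta|=m-1$. By \eqref{eq:squares} they occur in three ways.
\begin{itemize}
\item All $m$ derivatives fall on $\partial_j\partial_kF$. This gives $\kappa\sum Y_\nu^jY_\nu^k\partial_j\partial_kW_\alpha$, where $\kappa=\frac23(2\Lambda)^{-2/3}$.
\item All $m$ derivatives fall on one coefficient $Y_\nu^j$. This gives a real vector field applied to the same component $W_\alpha$.
\item Exactly $m-1$ derivatives fall on $\partial_j\partial_kF$. Then at least one of $Y_\nu^j$, $Y_\nu^k$ is not differentiated, and the resulting sums are $O(|YW|)$.
\end{itemize}
Thus, on $Q_{\rho_1}$,
\begin{equation}\label{eq:W}
\partial_tW_\alpha=\kappa\,(Y_1^2+Y_2^2)W_\alpha+Y_0W_\alpha+O(|YW|+|W|)+h_\alpha .
\end{equation}
Here $\kappa$ is bounded below by a positive constant, $\kappa$ and the real vector field $Y_0$ have bounded spatial $C^1$ norms, and $h_\alpha(\cdot,t)$ is bounded in $L^2(B_{\rho_1})$.

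Let $\rho\le\sigma<\sigma'\le\rho_1$ and $d=\sigma'-\sigma$. Choose a cut-off function $0\le\zeta\le1$ equal to $1$ on $Q_\sigma$, supported in $B_{\sigma'}\times(-\sigma',0]$, and with first derivatives bounded by $C/d$. Put
\[
I(\sigma)=1+\|W\|_{L^2(Q_\sigma)} .
\]
Multiply \eqref{eq:W} by $\zeta^2W_\alpha$, sum over $\alpha$, and integrate over space and over the time interval $[-\sigma',t]$. Integrate by parts in the first two terms on the right, and absorb the terms that are linear in $YW$ by Young's inequality. The result is
\begin{equation}\label{eq:energy}
\sup_t\|\zeta W\|_{L^2}^2+\int\|Y(\zeta W)\|_{L^2}^2\,dt\le Cd^{-2}I(\sigma')^2 .
\end{equation}
By Lemma \ref{lem:kohn}, the norm of $\zeta W$ in $L^2_tH^{1/2}$ is at most $Cd^{-1}I(\sigma')$. By the induction hypothesis, its norm in $L^2_tH^{-1}$ is at most $Cd^{-1}$. The inequality $\|f\|_{L^2}\le\|f\|_{H^{1/2}}^{2/3}\|f\|_{H^{-1}}^{1/3}$ and H\"older's inequality in $t$ now give
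\[
I(\sigma)\le\frac{C}{\sigma'-\sigma}\,I(\sigma')^{2/3}.
\]
We iterate this along $\sigma_j=\rho_1-2^{-j-1}(\rho_1-\rho)$, $j\geq0$, and obtain, for every $l$,
\[
\log I(\sigma_0)\le\sum_{j<l}\Big(\frac23\Big)^j\log(2^jC)+\Big(\frac23\Big)^l\log I(\rho_1).
\]
The number $I(\rho_1)$ is finite because $F$ is smooth. Letting $l\to\infty$ gives $I(\sigma_0)\le C$. Finally, \eqref{eq:energy} with $\sigma=\rho$ and $\sigma'=\sigma_0$ gives the statement for $m$.
\end{proof}

The last ingredient is that the invariants $E^ka$ of an arbitrary hypersurface obey no bounds of this kind.

\begin{lemma}\label{lem:perturb}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface, $p\in M$ and $k\geq0$. Then $(E^ka)(p)$ can be given any real value by a smooth perturbation of $M$ which is supported near $p$, fixes $p$, and is arbitrarily small in $C^{k+3}$.
\end{lemma}

\begin{proof}
We use Remark \ref{rk:graphs}. By its first item, $a$ is an affine function of the fourth derivatives of the graphing function:
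\[
a=\sum_{|\gamma|=4}a_\gamma(j^3F)\,\partial^\gamma F+a_0(j^3F).
\]
Choose coordinates at $p$ in which $j^3F(0)$ is the $3$-jet of $\frac12z\bar z$, and let $S(\xi)=\sum a_\gamma\xi^\gamma$, evaluated at this jet. The polynomial $S$ is not zero. Otherwise, by the second item, $a$ would take the same value at all points of all strictly pseudoconvex hypersurfaces, contrary to the third.

The coefficients of $E$ depend only on $j^3F$. Hence $(E^ka)(p)$ depends on $j^{k+4}F(0)$ and is affine in the derivatives of top order, with the non-zero symbol $\langle\xi,E_p\rangle^kS(\xi)$. Its value can therefore be prescribed by adding to $F$ a real homogeneous polynomial $\pi(y)$ of degree $k+4$ in $y\in\R^3$. Adding $\chi_0(|y|/\tau)\pi(y)$ has the same effect at $p$, and this function tends to zero in $C^{k+3}$ as $\tau\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t2}]
For a graph, $E^ka$ is a smooth function of $j^{k+4}F$, defined on all jets with $\Lambda>0$. By Proposition \ref{prop:apriori} and Sobolev's inequality, the spatial $(k+4)$-jets at the origin of the functions $F(\cdot,0)$, $F\in\mathcal S_K$, lie in a compact set of such jets. So the corresponding values of $|E^ka|$ are bounded by a number $c(k,K)$. For $k\geq1$ put
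\[
c_k=\max_{K\le k}\,c(k,K).
\]
If a hypersurface admits a backward solution near $p$, then Lemma \ref{lem:glue} gives an $F$ in some $\mathcal S_K$. Since $E^ka$ is an invariant of $\Phi$, we get $|(E^ka)(p)|\le c_k$ for all $k\geq K$. This is the first assertion.

Now let $M$ be compact. The strictly pseudoconvex embeddings form an open subset of $C^\infty(M,\C^2)$, hence a Baire space. Let $\{p_i\}$ be a countable dense subset of $M$, and let $\mathcal U_{i,j}$ be the set of those embeddings for which $|(E^ka)(p_i)|>c_k$ for some $k\geq j$. This set is open. It is dense by Lemma \ref{lem:perturb}, because every $C^\infty$ neighborhood contains a $C^{k+3}$ neighborhood for all large $k$. By the first assertion, an embedding in $\bigcap_{i,j}\mathcal U_{i,j}$ admits no backward solution near any $p_i$. Since the $p_i$ are dense, it admits none near any point of $M$.
\end{proof}

\begin{thebibliography}{99}

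\bibitem{AV} A.~Andreotti and E.~Vesentini, Carleman estimates for the Laplace--Beltrami equation on complex manifolds, \emph{Publ. Math. IH\'ES} 25 (1965), 81--130.

\bibitem{Bryant} R.~L. Bryant, Real hypersurfaces in unimodular complex surfaces, arXiv:math/0407472 (2004).

\bibitem{Bryant10} R.~L. Bryant, Nonembedding and nonextension results in special holonomy, in \emph{The Many Facets of Geometry}, Oxford Univ. Press, 2010, 346--367.

\bibitem{Catlin84} D.~Catlin, Global regularity of the $\bar\partial$-Neumann problem, \emph{Proc. Sympos. Pure Math.} 41 (1984), 39--49.

\bibitem{Catlin88} D.~Catlin, A Newlander--Nirenberg theorem for manifolds with boundary, \emph{Michigan Math. J.} 35 (1988), 233--240.

\bibitem{Catlin94} D.~Catlin, Sufficient conditions for the extension of CR structures, \emph{J. Geom. Anal.} 4 (1994), 467--538.

\bibitem{CatlinCho} D.~Catlin and S.~Cho, Extension of CR structures on three dimensional compact pseudoconvex CR manifolds, \emph{Math. Ann.} 334 (2006), 253--280.

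\bibitem{Cho} S.~Cho, Extension of CR structures on three dimensional pseudoconvex CR manifolds, \emph{Nagoya Math. J.} 152 (1998), 97--129.

\bibitem{CD} P.~T. Chru\'sciel and E.~Delay, On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications, \emph{M\'em. Soc. Math. Fr.} 94 (2003).

\bibitem{Corvino} J.~Corvino, Scalar curvature deformation and a gluing construction for the Einstein constraint equations, \emph{Comm. Math. Phys.} 214 (2000), 137--189.

\bibitem{Curry} S.~N. Curry, A smooth counterexample to the Trautman conjecture, arXiv:2609.03198 (2026).

\bibitem{DN} A.~Douglis and L.~Nirenberg, Interior estimates for elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 503--538.

\bibitem{FLS} J.~Fine, J.~D. Lotay and M.~Singer, The space of hyperk\"ahler metrics on a 4-manifold with boundary, \emph{Forum Math. Sigma} 5 (2017), e6.

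\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} M.~J. Gursky and G.~Sz\'ekelyhidi, A local existence result for Poincar\'e--Einstein metrics, \emph{Adv. Math.} 361 (2020), 106912.

\bibitem{HJ} N.~Hanges and H.~Jacobowitz, A remark on almost complex structures with boundary, \emph{Amer. J. Math.} 111 (1989), 53--64.

\bibitem{Hormander} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Jacobowitz} H.~Jacobowitz, The canonical bundle and realizable CR hypersurfaces, \emph{Pacific J. Math.} 127 (1987), 91--101.

\bibitem{Kiremidjian} G.~K. Kiremidjian, A direct extension method for CR structures, \emph{Math. Ann.} 242 (1979), 1--19.

\bibitem{Kohn} J.~J. Kohn, Pseudo-differential operators and hypoellipticity, \emph{Proc. Sympos. Pure Math.} 23 (1973), 61--69.

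\bibitem{McLean} R.~C. McLean, Deformations of calibrated submanifolds, \emph{Comm. Anal. Geom.} 6 (1998), 705--747.

\bibitem{Trautman} A.~Trautman, On complex structures in physics, in \emph{On Einstein's Path}, Springer, 1999, 487--501.

\end{thebibliography}

\end{document}
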